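\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}

\newtheorem{Prp}{\qquad Proposition}
\newtheorem{Thm}{\qquad Theorem}
\newtheorem{Lem}{\qquad Lemma}
\newtheorem{Rem}{\qquad Remark}

\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\env}{{\mathcal D}_{\mathcal U}}
\newcommand{\Po}{{\mathcal P}_0}

\begin{document}

\title{The bicompletion of the Hausdorff hyperspace\\ by lower limits of filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"unzi, Romaguera and S\'anchez Granero used doubly stable filters to
describe the bicompletion of the $T_0$-quotient of the Hausdorff
hyperspace of an arbitrary quasi-uniform space. We give a short proof of
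their theorem from the definitions.

One chain of inclusions shows both that the lower limit of a Cauchy net
of doubly stable filters is doubly stable and that the net converges to
it. We also obtain brief proofs of the known criteria for bicompleteness
of the hyperspace of a space and of the hyperspace of its
bicompletion.\footnote{AMS Subject Classifications: 54E15, 54B20, 54D35.}
\end{abstract}

\section{Introduction}

Completeness need not pass from a space to its hyperspace. By results of
Isbell \cite{Isbell} and Burdick \cite{Burdick}, a uniform space has a
complete Hausdorff uniformity exactly when all its stable filters have
cluster points. For a quasi-uniform space $(X,\cU)$, K\"unzi and Ryser
\cite[Proposition 8]{KR} expressed bicompleteness of the Hausdorff
quasi-uniformity $\cU_H$ in terms of doubly stable filters. K\"unzi,
Romaguera and S\'anchez Granero then made these filters the points of a
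quasi-uniform space $S_D(X)$. Their main theorem \cite[Theorem 1]{KRS}
says that, after passage to $T_0$-quotients, $S_D(X)$ is the
bicompletion of the hyperspace.

Their proof, the only one known to us, establishes bicompleteness in two
stages. Cauchy nets of principal filters are treated first, and the
general case is then reduced to this one by approximation. Four more
lemmas identify the $T_0$-quotient. Here we write down the limit of an
arbitrary Cauchy net $(\cF_i)$ at once. It is the lower limit
$\bigcup_k\bigcap_{j\ge k}\cF_j$, and the verification comes down to the
single line (\ref{key}) below. The $T_0$-quotient is identified by
observing that every equivalence class has a coarsest member.

The space $S_D(X)$, the $2$-envelope, the density argument and the results
reproved here are due to \cite{KRS} and \cite{KR}. The lower limit is
classical: it is a case of Kowalsky's diagonal filter \cite{Kowalsky},
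and for principal filters it is the filter of tails used in
\cite[Lemma 8(b)]{KRS}. Complete spaces of filters are also familiar
from the scale of a uniform space, studied by Bushaw \cite{Bushaw} and
Kent \cite{Kent} and carried over to quasi-uniform spaces by Olela
Otafudu \cite{Otafudu} under K\"unzi's supervision. We have not been
able to compare the proofs in these last three works with ours, and we
claim no priority for the use of lower limits in spaces of filters. Our
contribution is the direct argument inside $S_D(X)$.

Section 2 contains the definitions, and Sections 3 and 4 contain the
proof. In Section 5 we deduce the K\"unzi-Ryser criterion and the other
principal result of \cite{KRS}, which determines when the bicompletion
of $X$ has a bicomplete hyperspace.

\bigskip
Our general reference is \cite{FL}. All filters are proper. For an
entourage $U$ we write $U^s=U\cap U^{-1}$; these relations generate the
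uniformity $\cU^s$. In every quasi-uniform space the words {\em Cauchy},
{\em convergent} and {\em dense} will refer to this uniformity, and the
space is {\em bicomplete} if all its Cauchy nets (equivalently, all its
Cauchy filters) converge. A {\em bicompletion} of a $T_0$-space is a
bicomplete $T_0$-space containing it as a dense subspace. It exists and
is unique up to isomorphism \cite[Chapter 3]{FL}.

Points $x,y$ are {\em equivalent}, written $x\sim y$, if $(x,y)\in U^s$
for all $U\in\cU$. If a net converges, then its limits form one
equivalence class. We shall use two standard facts.

\medskip
(A) Let $r$ send each point of $X$ to a fixed representative of its
class. If one of the pairs $(x,y)$ and $(rx,ry)$ lies in $U$, then the
other lies in $U^3$. Hence the subspace $r(X)$ is a copy of the
$T_0$-quotient and is bicomplete if $X$ is. Moreover $r$ maps dense sets
to dense sets and restricts to an embedding on each $T_0$-subspace.

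\medskip
(B) A dense subspace $Z$ of a bicomplete space is bicomplete if and only
if it meets every equivalence class. Indeed, the classes are exactly the
sets of limits of the Cauchy nets in $Z$.

\section{Preliminaries}

Let $(X,\cU)$ be any quasi-uniform space. For $U\in\cU$, a set
$A\subseteq X$ and a filter $\cF$ on $X$ put
$$U[A]=U(A)\cap U^{-1}(A),\qquad U_\cF=\bigcap_{F\in\cF}U[F].$$
The set $U[A]$ increases with $U$ and with $A$, and
\begin{equation}\label{square}
A\subseteq U[A],\qquad U[U[A]]\subseteq U^2[A].
\end{equation}
The squares $U^2$ form a base of $\cU$, so a condition that is monotone
in the entourage need only be checked for squares.

The {\em Hausdorff quasi-uniformity} $\cU_H$ on the set $\Po(X)$ of
nonempty subsets of $X$ is generated by the relations
$$U_H=\{(A,B):B\subseteq U(A)\mbox{ and }A\subseteq U^{-1}(B)\},
\qquad U\in\cU.$$
The {\em double closure} of $A$ is
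$\overline A=\bigcap_{U\in\cU}U[A]
=\mbox{cl}_{\tau(\cU)}A\cap\mbox{cl}_{\tau(\cU^{-1})}A$, and $A$ is
{\em doubly closed} if $A=\overline A$. In $\Po(X)$ the relation
$A\sim B$ means that $B\subseteq\overline A$ and $A\subseteq\overline B$.
Thus $\overline A$ is the largest set equivalent to $A$, and the nonempty
doubly closed sets represent the $T_0$-quotient of $\Po(X)$.

A filter $\cF$ is {\em doubly stable} if $U_\cF\in\cF$ for all
$U\in\cU$. On the set $S_D(X)$ of these filters consider, as in
\cite{KRS}, the relations
$$U_D=\Big\{(\cF,\cG):\bigcap_{F\in\cF}U(F)\in\cG\mbox{ and }
\bigcap_{G\in\cG}U^{-1}(G)\in\cF\Big\},\qquad U\in\cU.$$
They are reflexive and increase with $U$. If $(\cF,\cG)$ and $(\cG,\cK)$
lie in $U_D$, then $G=\bigcap_{F\in\cF}U(F)$ belongs to $\cG$, so $U(G)$
and its superset $\bigcap_{F\in\cF}U^2(F)$ belong to $\cK$. Together
with the conjugate argument this gives $(U_D)^2\subseteq(U^2)_D$. Hence
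the relations $U_D$ form a base of a quasi-uniformity $\cU_D$ on
$S_D(X)$. Directly from the definition,
\begin{equation}\label{close}
(\cF,\cG)\in(U_D)^s\quad\Longleftrightarrow\quad
U_\cF\in\cG\ \mbox{ and }\ U_\cG\in\cF.
\end{equation}

For $A\in\Po(X)$ let $\cC_A$ be the principal filter generated by $A$.
It is doubly stable, because $U_{\cC_A}=U[A]\supseteq A$. The statements
$(\cC_A,\cC_B)\in U_D$ and $(A,B)\in U_H$ say the same thing, so
$A\mapsto\cC_A$ embeds $(\Po(X),\cU_H)$ into $(S_D(X),\cU_D)$.

\section{The $2$-envelope as a coarsest representative}

The {\em $2$-envelope} $\env(\cF)$ of a filter $\cF$ is the filter with
base $\{U[F]:U\in\cU,\ F\in\cF\}$. One calls $\cF$ {\em $2$-round} if
$\env(\cF)=\cF$.

\begin{Lem}\label{coarsest}
For each $\cF\in S_D(X)$, the filter $\env(\cF)$ is the coarsest member
of $S_D(X)$ that is equivalent to $\cF$.
\end{Lem}

{\em Proof.} Put $\cE=\env(\cF)$. By (\ref{close}), a filter equivalent
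to $\cF$ contains every $U_\cF$ and is therefore finer than $\cE$. In
particular $\cE\subseteq\cF$. From this and (\ref{square}) we get, for
each $U\in\cU$,
$$U[U_\cF]\subseteq(U^2)_\cF\subseteq(U^2)_\cE.$$
The first set belongs to $\cE$, since $U_\cF\in\cF$. So all three belong
to $\cE$, and hence to $\cF$. Thus $\cE$ is doubly stable, and
$\cE\sim\cF$ by (\ref{close}). \hfill$\Box$

\section{The main theorem}

\begin{Lem}\label{limit}
(a) The principal filters are dense in $(S_D(X),\cU_D)$.

(b) If $(\cF_i)_{i\in I}$ is a Cauchy net in $(S_D(X),\cU_D)$, then its
lower limit
$$\cL=\bigcup_{k\in I}\,\bigcap_{j\ge k}\cF_j$$
is a doubly stable filter to which the net converges. In particular
$(S_D(X),\cU_D)$ is bicomplete.
\end{Lem}

{\em Proof.} (a) Given $\cF\in S_D(X)$ and $U\in\cU$, take $A=U_\cF$,
which is a member of $\cF$. Then $U_\cF\in\cC_A$ and
$U_{\cC_A}=U[A]\in\cF$, so $(\cF,\cC_A)\in(U_D)^s$ by (\ref{close}).

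(b) As a directed union of filters, $\cL$ is a filter. Let $U\in\cU$. By
(\ref{close}) there is $k\in I$ such that $U_{\cF_i}\in\cF_j$ for all
$i,j\ge k$. Fix $i\ge k$. Then $U_{\cF_i}$ belongs to both $\cL$ and
$\cF_i$. Any $L\in\cL$ lies in some $\cF_j$ with $j\ge k$, and since
$U_{\cF_j}\in\cF_i$ we have
\begin{equation}\label{key}
U_{\cF_i}\subseteq U[U_{\cF_j}]\subseteq U[U[L]]\subseteq U^2[L].
\end{equation}
So $(U^2)_\cL$ contains $U_{\cF_i}$, as does $(U^2)_{\cF_i}$. Both sets
therefore belong to $\cL\cap\cF_i$. Since $U$ was arbitrary, $\cL$ is
doubly stable, and (\ref{close}) gives $(\cF_i,\cL)\in((U^2)_D)^s$ for
all $i\ge k$. \hfill$\Box$

\begin{Thm}[{\cite[Theorem 1]{KRS}}]\label{main}
For every quasi-uniform space $(X,\cU)$, the $2$-round doubly stable
filters represent the $T_0$-quotient $(qS_D(X),q\cU_D)$ of
$(S_D(X),\cU_D)$. This space is the bicompletion of its subspace
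$$Q=\{\env(\cC_C):C\in\Po(X)\mbox{ is doubly closed}\},$$
and $C\mapsto\env(\cC_C)$ is an isomorphism from the $T_0$-quotient of
$(\Po(X),\cU_H)$ onto $Q$.
\end{Thm}

{\em Proof.} By Lemma \ref{coarsest} the map $\env$ selects one member
of each class of $S_D(X)$, and the selected filters are its fixed
points, that is, the $2$-round ones. So (A) applies with $r=\env$. Since
$\cC_A\sim\cC_{\overline A}$, the set $Q$ is the image under $r$ of the
set of all principal filters. By Lemma \ref{limit} and (A), $qS_D(X)$ is
bicomplete and $Q$ is dense in it. Finally $C\mapsto\cC_C$ embeds the
$T_0$-space of nonempty doubly closed sets into $S_D(X)$, and by (A) its
composite with $r$ is again an embedding. \hfill$\Box$

\begin{Rem}
{\rm Lemma \ref{coarsest} does the work that Lemmas 3--6 of \cite{KRS} do
for the theorem; in particular idempotence of $\env$ needs no separate
proof. Lemma \ref{limit} replaces \cite[Lemma 8]{KRS}. Its part (b) does
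not use part (a), so no approximating net has to be chosen, shown to be
Cauchy and compared with the given one. Nor do we need the general
theorem that reduces completeness to a dense subspace. One could instead
start from a bicomplete space of all filters. But $U_D$ is in general
not reflexive on that set, so one would have to introduce other
entourages, compare them with the $U_D$, and prove that $S_D(X)$ is
closed. These steps are avoided because (\ref{key}) yields double
stability and convergence together.}
\end{Rem}

\section{Applications to the bicompleteness of hyperspaces}

We first recover \cite[Proposition 8]{KR} together with its reformulation
in \cite[Proposition 3]{KRS}. The set of {\em double cluster points} of a
filter $\cF$ is
$C(\cF)=\bigcap_{F\in\cF}\overline F=\bigcap_{U\in\cU}U_\cF$.

\begin{Prp}\label{criterion}
For a quasi-uniform space $(X,\cU)$ the following are equivalent.

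(a) $(\Po(X),\cU_H)$ is bicomplete.

(b) Every $\cF\in S_D(X)$ is equivalent to a principal filter.

(c) $U[C(\cF)]\in\cF$ for all $\cF\in S_D(X)$ and $U\in\cU$.
\end{Prp}

{\em Proof.} Lemma \ref{limit} and (B) show that (a) and (b) are
equivalent. By (\ref{close}), $\cF\sim\cC_A$ means that
$A\subseteq C(\cF)$ and that $U[A]\in\cF$ for all $U\in\cU$. So (b)
implies (c). Conversely (c) forces $C(\cF)\ne\emptyset$, and we may take
$A=C(\cF)$. \hfill$\Box$

\bigskip
Now let $(X,\cU)$ be a dense subspace of a quasi-uniform space
$(Y,\cV)$. A filter $\cF$ on $X$ generates the filter
$e(\cF)=\{B\subseteq Y:B\cap X\in\cF\}$ on $Y$. The map $e$ is injective
and commutes with intersections. When $Y$ is the bicompletion of $X$,
the next statement is \cite[Proposition 4]{KRS}.

\begin{Prp}\label{extension}
A filter $\cF$ on $X$ is doubly stable if and only if $e(\cF)$ is. The
map $e$ embeds $S_D(X)$ into $S_D(Y)$ and its image meets every
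equivalence class. Hence it induces an isomorphism of the
$T_0$-quotients.
\end{Prp}

{\em Proof.} Let $V\in\cV$ and $U=V\cap(X\times X)$. Since
$V(F)\cap X=U(F)$ for $F\subseteq X$, any two filters $\cF,\cG$ on $X$
satisfy
$$\bigcap_{B\in e(\cF)}V(B)\in e(\cG)\quad\Longleftrightarrow\quad
\bigcap_{F\in\cF}U(F)\in\cG,$$
and likewise for $V^{-1}$ and $U^{-1}$. The case $\cF=\cG$ gives the
first assertion, and the general case shows that $e$ is an embedding.

Given $B\in\Po(Y)$, put $A=X\cap V^s(B)$. Then $A\subseteq V[B]$, and
$B\subseteq V[A]$ because $X$ is dense. Thus $A\neq\emptyset$ and
$(e(\cC_A),\cC_B)\in(V_D)^s$. By Lemma \ref{limit}(a), applied to $Y$,
the image of $e$ is dense in $S_D(Y)$. By Lemma \ref{limit}(b) both this
image and $S_D(Y)$ are bicomplete, and (B) finishes the proof.
\hfill$\Box$

\begin{Lem}\label{meet}
Let $(\cK_i)_{i\in I}$ be a nonempty family of filters on $(Y,\cV)$,
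where $\cK_i$ converges to $y_i$, and let $B=\{y_i:i\in I\}$. Then
$\cK=\bigcap_{i\in I}\cK_i$ is doubly stable and $\cK\sim\cC_B$.
\end{Lem}

{\em Proof.} Let $V\in\cV$. For each $i$ we have $V^s(y_i)\in\cK_i$ and
$V^s(y_i)\subseteq V[B]$, so $V[B]\in\cK$. Each member of $\cK$ meets
each $V^s(y_i)$, so $B\subseteq V_\cK$. By (\ref{square}) it follows
that $V[B]\subseteq(V^2)_\cK$. Hence $\cK$ is doubly stable, and
$\cK\sim\cC_B$ by (\ref{close}). \hfill$\Box$

\begin{Prp}[{\cite[Proposition 5]{KRS}}]
The bicompletion $(\widetilde X,\widetilde\cU)$ of a quasi-uniform
$T_0$-space $(X,\cU)$ has a bicomplete hyperspace
$(\Po(\widetilde X),\widetilde\cU_H)$ exactly when for every
$\cF\in S_D(X)$ there is a nonempty family $(\cG_i)_{i\in I}$ of Cauchy
filters on $X$ with $\cF\sim\bigcap_{i\in I}\cG_i$.
\end{Prp}

{\em Proof.} Take $Y=\widetilde X$. For a nonempty family $(\cG_i)$ of
Cauchy filters on $X$, let $B$ be the set of limits in $Y$ of the
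filters $e(\cG_i)$. By Lemma \ref{meet} and Proposition \ref{extension},
$\bigcap_i\cG_i$ is doubly stable and $e(\bigcap_i\cG_i)\sim\cC_B$.
Every $B\in\Po(Y)$ arises in this way: use the traces on $X$ of the
$\tau(\widetilde\cU^s)$-neighborhood filters of its points. Therefore
$\cF\in S_D(X)$ is equivalent to such an intersection if and only if
$e(\cF)$ is equivalent to a principal filter on $Y$. By Proposition
\ref{extension} each class of $S_D(Y)$ contains some $e(\cF)$, so the
assertion follows from Proposition \ref{criterion} applied to $Y$.
\hfill$\Box$

\end{document}
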